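\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\OB}{\operatorname{OB}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\st}{\mathrm{st}}

\begin{document}

\begin{abstract}
In every even dimension at least six, we find a smoothly embedded disc in a Stein domain on which every compactly supported diffeomorphism is isotopic to a compactly supported symplectomorphism. Thus all odd-dimensional exotic spheres arise from symplectomorphisms of discs, and no overtwisted end is needed. The symplectomorphisms come from contact open books on homotopy spheres. Their supports are moved into a disc by the $h$--principle for open symplectic hypersurfaces.
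\end{abstract}

\title{Symplectomorphisms of discs in Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}

This paper compares the symplectic and the smooth mapping classes of a disc. For $n\geq3$, the group $\pi_0\Diff(D^{2n},\dd)$ is the group $\Theta_{2n+1}$ of homotopy spheres \cite{Smale,Cerf}. Casals, Keating and Smith \cite{CKS} showed that the class of the Kervaire sphere contains a symplectomorphism of $D^{4k}$, for the symplectic form obtained by symplectizing an overtwisted contact structure. We realise all classes, in all these dimensions, with a form inherited from a Stein manifold. Write $W_g$ for the complement of an open disc in $\#_g(S^n\times S^n)$.

\begin{thm}\label{thm:main}
For every $n\geq3$ there is a Stein domain $W$, diffeomorphic to $W_g$ for some $g$ and with K\"ahler form $\omega=-dd^{\C}\rho$, and a smoothly embedded disc $D^{2n}\subset\Int W$, such that the map
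\begin{equation}\label{eqn:comparison}
\pi_0\Symp(D^{2n},\dd;\omega)\longrightarrow\pi_0\Diff(D^{2n},\dd)\cong\Theta_{2n+1}
\end{equation}
is surjective. Moreover, every class has a preimage of infinite order, and the kernel contains a non-abelian free group.
\end{thm}

The theorem covers the Milnor spheres, as well as the exotic spheres which bound no parallelizable manifold. The smooth classes remain distinct after extension to $W$. In contrast, sufficiently large discs in an overtwisted symplectization embed in no Liouville domain (see Subsection \ref{ssec:ot}), and the symplectic mapping classes constructed in \cite{CKS} have finite order.

The same disc can be placed in several other symplectic manifolds.

\begin{thm}\label{thm:second}
The disc $(D^{2n},\omega)$ of Theorem \ref{thm:main} can be chosen so that:
\begin{itemize}
\item[1.] It embeds symplectically in a smooth projective variety of complex dimension $n$ with a K\"ahler form.
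\item[2.] It embeds symplectically in a Liouville cobordism which is diffeomorphic to $S^{2n-1}\times[0,1]$ and whose concave end is Stein fillable.
\item[3.] For every $R>0$, the product $(D^{2n},\omega)\times(D^2(R),\omega_\st)$ embeds symplectically in $(\R^{2n+2},\omega_\st)$.
\end{itemize}
\end{thm}

The strongest statement in this direction would have $D^{2n}=W$, so that the disc is itself a Stein domain. We do not prove this: the boundary of our disc is not claimed to be convex. Nor do we determine the map \eqref{eqn:comparison} for the standard form, which is the question raised in \cite{CKS}.

Exotic spheres have appeared before in the symplectic mapping class groups of Stein manifolds. Dimitroglou Rizell and Evans \cite{DRE} used them to reparametrise Dehn twists, and the smooth order of a Dehn twist depends on the Kervaire sphere \cite{KRW}. Those maps are supported near Lagrangian spheres. It is also observed in \cite[Section 4]{CKS} that the overtwisted method applies to any class which lifts to a loop of almost contact diffeomorphisms. Our method is different. Its main inputs are Giroux's open books \cite{Giroux}, Lazarev's gluing of Weinstein domains \cite{Laz1,Laz2}, and Gromov's $h$--principle for isosymplectic embeddings \cite{Gromov}.

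Section \ref{sec:books} expresses each smooth mapping class of the disc as the quotient of two monodromies, which are symplectic for two different Weinstein structures on one page. Section \ref{sec:tools} shows how to merge two such structures, and how to move the support of a symplectomorphism into a disc. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Theorem \ref{thm:second} in Section \ref{sec:remarks}.

\subsection*{Conventions}
Throughout, $n\geq3$. Elements of $\Diff(V,\dd)$ and $\Symp(V,\dd;\omega)$ are the identity near $\dd V$, and are extended by the identity to any larger manifold. The completion of a Weinstein domain $V$ is $\widehat V$. We use the following two facts.
\begin{itemize}
\item[(S1)] A Weinstein structure on a domain is homotopic to one underlying a Stein structure \cite[Theorem 13.5]{CE}. After rescaling the plurisubharmonic function, the Weinstein domain therefore embeds symplectically in a diffeomorphic Stein domain.
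\item[(S2)] A Stein domain, with its K\"ahler form, embeds symplectically in a smooth projective variety of the same dimension with a K\"ahler form \cite[Theorem 3.2]{LM}.
\end{itemize}

\section{Open books on homotopy spheres}\label{sec:books}

A \emph{handlebody} will mean an oriented manifold $V$ obtained from $D^{2n}$ by attaching $n$--handles. We write $K=K_1\cup\dots\cup K_r$ for the union of the cocores. They form a basis of $H_n(V,\dd V)$, which the intersection pairing identifies with the dual of $H=H_n(V)$. Note that $\Int V\setminus K$ is diffeomorphic to $\R^{2n}$. When $V$ also has a Weinstein structure, we assume no relation between that structure and the handles, apart from the orientation.

\subsection{Seifert forms}
A map $\phi\in\Diff(V,\dd)$ defines a closed manifold $\OB(V,\phi)$, the open book with page $V$ and monodromy $\phi$. It also defines the variation
\[
\var\phi:H_n(V,\dd V)\longrightarrow H_n(V),\qquad c\longmapsto\phi(c)-c.
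\]
The isomorphism $\pi_0\Diff(D^{2n},\dd)\cong\Theta_{2n+1}$ sends $f$ to $\Sigma_f=\OB(D^{2n},f)$. If $f$ is implanted in a disc in $V$, then $\OB(V,\phi f)=\OB(V,\phi)\#\Sigma_f$.

The manifold $\OB(V,\phi)$ is a homotopy sphere exactly when $\var\phi$ is an isomorphism. In that case the \emph{Seifert form} is the unimodular bilinear form
\[
A(x,y)=(\var\phi)^{-1}(x)\cdot y,\qquad x,y\in H.
\]
Up to conventions of sign and order, this is the usual linking form of the page. It classifies these open books on the standard sphere.

\begin{thm}[Durfee \cite{Durfee}, Kato \cite{Kato}]\label{thm:DK}
Let $V_0,V_1$ be handlebodies of dimension $2n\geq6$. Suppose that $\OB(V_i,\phi_i)\cong S^{2n+1}$ for $i=0,1$, and that the two Seifert forms are isomorphic. Then the open books are isomorphic: there is an orientation-preserving diffeomorphism $V_0\to V_1$ which conjugates $\phi_0$ to $\phi_1$ up to isotopy relative to the boundary.
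\end{thm}

\begin{definition}
A \emph{Weinstein open book} $(V,\omega,\phi)$ consists of a handlebody $V$, a Weinstein domain structure on $V$ with symplectic form $\omega$, and a map $\phi\in\Symp(V,\dd;\omega)$ such that $\OB(V,\phi)$ is a homotopy sphere.
\end{definition}

\begin{lemma}\label{lem:exist}
Every $\Sigma\in\Theta_{2n+1}$ has a Weinstein open book. For any Weinstein open book, the symplectic vector bundle $(TV,\omega)$ is trivial.
\end{lemma}

\begin{proof}
The manifold $\Sigma$ is stably parallelizable \cite{KM}, hence almost contact, hence contact \cite{BEM}. By the theorem of Giroux and Mohsen \cite{Giroux}, see also \cite{HH}, every closed contact manifold has an open book with Weinstein page $V$ and monodromy in $\Symp(V,\dd;\omega)$.

Then $\Sigma$ is a union of two copies of $V\times[0,1]$, and is obtained from the first by attaching handles of index at least $n+1$. Thus $V$ is $(n-1)$--connected. Since $V$ has handles of index at most $n$, its boundary is simply connected and its reduced homology is free and lies in degree $n$. By \cite{Smale}, $V$ is a handlebody.

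Finally, a Weinstein open book supports a contact structure $\xi$ \cite{Giroux}, whose restriction to a page is isomorphic to $(TV,\omega)$. The bundle $\xi$ is trivial over the complement of a point, which is contractible.
\end{proof}

\subsection{Stabilisation}
Let $A$ be a unimodular bilinear form on a lattice $H$, and let $\e=\pm1$. An \emph{$\e$--stabilisation} of $A$ is a form $A'$ on $H\oplus\Z e$ with
\[
A'|_H=A,\qquad A'(H,e)=0,\qquad A'(e,e)=\e.
\]
The functional $A'(e,\cdot)$ on $H$ is arbitrary. The forms obtained from the zero lattice by repeated stabilisation are the \emph{triangular} ones: they have a basis with $A(e_i,e_j)=0$ for $i<j$.

The Dehn twist $\tau$ in a Lagrangian sphere of class $e$ has variation $c\mapsto\e_0(c\cdot e)e$, where the sign $\e_0$ depends only on $n$. The inverse twist has the opposite variation if $n$ is odd, and the same variation if $n$ is even. Accordingly, we call $\e$ \emph{admissible} if $n$ is odd or $\e=\e_0$.

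\begin{lemma}\label{lem:stab}
Let $A$ be the Seifert form of a Weinstein open book on $\Sigma$, and let $\e$ be admissible. Then every $\e$--stabilisation of $A$ is the Seifert form of a Weinstein open book on $\Sigma$.
\end{lemma}

\begin{proof}
Every class in $H_n(V,\dd V)$ is represented by an embedded Lagrangian disc $\Delta$ with Legendrian boundary. Indeed, the Lagrangian cocores of the Weinstein structure generate this group, and disjoint parallel copies of them can be joined by Lagrangian $1$--handles along isotropic arcs in $\dd V$ \cite{DR}. Both relative orientations are available at each handle. This is because the symplectic normal bundle of the arc has rank $2n-4>0$, and changing its Lagrangian subbundle by a loop of Maslov index one reverses the orientation.

Attach a Weinstein handle along $\dd\Delta$ to obtain $V'$. The union of $\Delta$ and the core is a Lagrangian sphere, with class $e$ and Dehn twist $\tau$, and $H_n(V')=H\oplus\Z e$. Put $\phi'=\phi\tau^{\pm1}$, with the exponent chosen to give the sign $\e$. This is the positive or negative stabilisation of the open book, and it does not change the manifold $\Sigma$ \cite{Giroux,vK,BvK}.

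Since $\phi_*e=e+(\var\phi)(\Delta)$, we have
\[
(\var\phi')(c)=\e(c\cdot e)\,e+(\var\phi)\big(c|_V+\e(c\cdot e)\Delta\big),
\]
where $c|_V$ is the image of $c$ in $H_n(V,\dd V)$. This equals $x\in H$ when $c\cdot e=0$ and $c|_V=(\var\phi)^{-1}x$. It equals $e$ when $c\cdot e=\e$ and $c|_V=-\Delta$. The new Seifert form is therefore the $\e$--stabilisation with $A'(e,y)=-\Delta\cdot y$, and this functional is arbitrary.
\end{proof}

The next lemma is in the spirit of the work of Neumann and Rudolph \cite{NR} on high-dimensional fibred links, where the determinant of the Seifert form plays the same role.

\begin{lemma}\label{lem:algebra}
Fix $\e=\pm1$. Every unimodular form has an iterated $\e$--stabilisation which is triangular with diagonal $(\pm\e,\e,\dots,\e)$.
\end{lemma}

\begin{proof}
Call two forms equivalent if they have isomorphic iterated $\e$--stabilisations. This relation is transitive. Indeed, two iterated stabilisations $H\oplus E_1$ and $H\oplus E_2$ of one form have the common iterated stabilisation $H\oplus E_1\oplus E_2$, where $E_1$ and $E_2$ pair to zero in both orders.

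Let $x\in H$ and $m\in H^*$ satisfy $m(x)=0$. Stabilise $A$ using $A'(e,y)=m(y)-A(x,y)$, and put $v=x+e$. For $y\in H$ we find
\[
A'(v,v)=\e,\qquad A'(y,v)=A(y,x),\qquad A'(v,y)=m(y).
\]
Set $\iota(y)=y-\e A(y,x)v$. Then $H\oplus\Z e=\iota(H)\oplus\Z v$, and
\[
A'(\iota y,v)=0,\qquad A'(\iota y,\iota z)=A\big(y,\,z-\e m(z)x\big).
\]
Thus $A'$ is also an $\e$--stabilisation of $A(\cdot,T\cdot)$, where $Tz=z-\e m(z)x$. Such transvections generate $SL(H)$. Hence $A$ is equivalent to a diagonal form with entries $(\pm\e,\e,\dots,\e)$, and a common iterated stabilisation has the required shape.
\end{proof}

\subsection{A parity constraint}
For even $n$ we must exclude the exceptional sign in Lemma \ref{lem:algebra}. We use the higher-dimensional version of the homology orientation of an almost complex four-manifold, for which see \cite{Donaldson}.

\begin{lemma}\label{lem:parity}
Let $n$ be even. If the Seifert form of a Weinstein open book $(V,\omega,\phi)$ is triangular, then the number of diagonal entries equal to $-\e_0$ is even.
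\end{lemma}

\begin{proof}
By (S1) and (S2), embed $V$ in a closed symplectic manifold $M^{2n}$. The extension of $\phi$ acts trivially on $H^j(M;\R)$ for $j<n$, because $V$ is a handlebody. We claim that it preserves the orientation of the maximal definite subspaces of $H^n(M;\R)$ of sign $s$, for a sign $s$ depending only on $n$.

Choose compatible almost complex structures on the fibres of the mapping torus of $\phi:M\to M$. Identify the exterior algebra of a fibre with its Clifford algebra, so that the symbol of $d+d^*$ is left multiplication. Right multiplication by the volume element is an involution commuting with $d+d^*$, and it equals $\pm*$ in each degree. Let $E=E^{\mathrm{ev}}\oplus E^{\mathrm{odd}}$ be its $(-1)$--eigenbundle. The harmonic sections of $E$ form the space
\[
H^0\oplus\dots\oplus H^{n-1}\oplus H^n_s,
\]
where $H^n_s$ is either the self-dual or the anti-self-dual part. This defines $s$.

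In a unitary frame $u_1,Ju_1,\dots,u_n,Ju_n$, let $R_i$ be right multiplication by $u_i\cdot Ju_i$. The $R_i$ are commuting complex structures whose product is the involution above. Their sum $R$ is right multiplication by the fundamental $2$--form, so it is globally defined and skew-adjoint. If $R$ vanishes on a common eigenvector, then half of the $R_i$ act on it by $\sqrt{-1}$ and half by $-\sqrt{-1}$, so their product acts by $+1$. Hence $R$ is invertible on $E$.

It follows that $R(-R^2)^{-1/2}$ is a complex structure on $E^{\mathrm{ev}}$ and $E^{\mathrm{odd}}$ which commutes with the symbol. The family $d+d^*:E^{\mathrm{ev}}\to E^{\mathrm{odd}}$ is thus homotopic to a family of complex linear elliptic operators, and its determinant line bundle over the circle is trivial. This proves the claim. The same argument applies to a Dehn twist, which acts as a reflection. So $s$ is opposite to the sign of the self-intersection of a Lagrangian sphere.

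Since $\phi$ preserves the intersection numbers of relative cycles with disjoint boundaries, we have
\begin{equation}\label{eqn:sym}
x\cdot y=-A(x,y)-A(y,x),\qquad x,y\in H.
\end{equation}
In particular Lagrangian spheres have square $-2\e_0$, and $s=\e_0$.

For $z\in H_n(M)$ we have $\phi_*z=z+y$, where $y\in H$ is determined by $A(y,w)=z\cdot w$ for all $w\in H$. Denote the map given by this rule by $h_A$. Suppose $A$ is a stabilisation of $A_0$ with new vector $e$, and let $r_e(z)=z+A(e,e)(z\cdot e)e$ be the reflection in $e$. Substituting \eqref{eqn:sym} in the defining rule gives $h_A=h_{A_0}r_e$. By induction, $\phi_*$ is the product of the reflections in the vectors $e_i$ of a triangular basis, and $e_i\cdot e_i=-2A(e_i,e_i)$. The orientation in the claim is reversed by exactly those reflections with $A(e_i,e_i)=-\e_0$, so their number is even.
\end{proof}

\begin{prop}\label{prop:pair}
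For every $f\in\Diff(D^{2n},\dd)$ there are two Weinstein open books $(V,\omega_0,\phi_0)$ and $(V,\omega_1,\phi_1)$, on the same handlebody, such that $\phi_1$ is isotopic to $\phi_0f$ in $\Diff(V,\dd)$. Here $f$ is implanted in a disc disjoint from $K$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:exist}, \ref{lem:stab} and \ref{lem:algebra}, the sphere $\Sigma_f$ has a Weinstein open book $(V_1,\omega_1,\phi_1)$ whose Seifert form $A$ is triangular with diagonal $(\pm\e_0,\e_0,\dots,\e_0)$. By Lemma \ref{lem:parity}, all these entries are admissible. Starting from $(D^{2n},\omega_\st,\id)$, Lemma \ref{lem:stab} then gives a Weinstein open book $(V_0,\omega_0,\phi_0)$ on the standard sphere with Seifert form $A$.

The open book $(V_1,\phi_1f^{-1})$ also has Seifert form $A$, and its total space is the standard sphere. Identify $V_0$ with $V_1$ by Theorem \ref{thm:DK}.
\end{proof}

\section{Gluing and localisation}\label{sec:tools}

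\subsection{Difference classes}
All non-degenerate $2$--forms below induce the given orientation. The space $\Gamma$ of such forms on $\R^{2n}$ is homotopy equivalent to $SO(2n)/U(n)$, and is simply connected. Let $\alpha,\beta$ be non-degenerate forms on a rank $2n$ bundle over an oriented $m$--disc, and suppose they agree over the boundary. They have a difference class $\delta(\alpha,\beta)\in\pi_m\Gamma$, which vanishes exactly when they are homotopic relative to the boundary. This class is additive. It is invariant under oriented bundle isomorphisms, and under deformations of the pair during which the forms agree over the boundary.

\begin{definition}\label{def:formal}
Let $W$ be a handlebody with a symplectic form $\omega$. A map $\chi\in\Symp(W,\dd;\omega)$ is \emph{formally trivial along $K$} if there is a path $\chi_t\in\Diff(W,\dd)$, $t\in[0,1]$, such that:
\begin{itemize}
\item[(a)] $\chi_1=\chi$, and $\chi_0$ is the identity near $K$;
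\item[(b)] $\delta(\chi_t^*\omega,\omega)=0$ in $\pi_{n+1}\Gamma$ over each disc $K_j\times[0,1]$.
\end{itemize}
In (b), both forms are regarded as forms on the full tangent bundle of $W$.
\end{definition}

Condition (b) will come from the following lemma, which uses the invertibility of the variation.

\begin{lemma}\label{lem:path}
Let $\omega_0,\omega_1$ be non-degenerate $2$--forms on a handlebody $V$, and let $g_t\in\Diff(V,\dd)$ be a path with $g_i^*\omega_i=\omega_i$ near $K$ for $i=0,1$. Suppose that $\var g_t$ is an isomorphism. Then there is a path $\eta_t$ of non-degenerate forms from $\omega_0$ to $\omega_1$ such that $\delta(g_t^*\eta_t,\eta_t)=0$ over each $K_j\times[0,1]$.
\end{lemma}

\begin{proof}
Let $P_i$ be a parallel copy of $K_i$, with a thin tubular neighbourhood $D^n\times P_i$ disjoint from $K$. The intersection numbers $v_{ji}=g_t(K_j)\cdot P_i$ form the matrix of the variation, which is invertible over $\Z$.

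We first show that some path exists. For a non-degenerate form $\eta$, let $o_j(\eta)\in\pi_n\Gamma$ be the class $\delta(g_t^*\eta,\eta)$ over $K_j$. It is independent of $t$ and depends only on the homotopy class of $\eta$. By hypothesis it vanishes for $\omega_0$ and for $\omega_1$. The complement of the tubes is contractible, so $\omega_1$ is homotopic to a form $\omega_1'$ equal to $\omega_0$ outside them. Let $a_i\in\pi_n\Gamma$ be the class $\delta(\omega_1',\omega_0)$ over a normal disc of $P_i$. With suitable orientations of these discs,
\[
0=o_j(\omega_1')-o_j(\omega_0)=\delta(g_t^*\omega_1',g_t^*\omega_0)|_{K_j}=\sum_iv_{ji}a_i.
\]
Hence all $a_i$ vanish, and $\omega_0$ is homotopic to $\omega_1$.

Choose any path $\eta_t$ between them. Given classes $b_i\in\pi_{n+1}\Gamma$, modify the path inside $D^n\times P_i\times(0,1)$, inserting $b_i$ on each normal disc $D^n\times\{p\}\times[0,1]$. This leaves $\eta_t$ unchanged over $K$. It changes $\delta(g_t^*\eta_t,\eta_t)$ over $K_j\times[0,1]$ by $\sum_iv_{ji}b_i$. Since $(v_{ji})$ is invertible, some choice of the $b_i$ makes all these classes zero.
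\end{proof}

\subsection{Gluing two Weinstein structures}
Lazarev proved that finitely many almost symplectomorphic Weinstein domains are subdomains of a single Weinstein domain with the same topology \cite{Laz2}. We need to keep track of a homotopy of forms, so we go through his construction. It rests on two results, valid in dimension at least six.
\begin{itemize}
\item[(W1)] After a Weinstein homotopy, a Weinstein domain is the union of a flexible sublevel set and a smoothly trivial Weinstein cobordism \cite[Theorem 1.5]{Laz1}.
\item[(W2)] Suppose two flexible Weinstein structures on a domain are joined by a path of non-degenerate $2$--forms. Then they are joined by a Weinstein homotopy whose path of symplectic forms is homotopic to the given one with fixed endpoints \cite[Theorems 14.3 and 14.5]{CE}.
\end{itemize}

\begin{prop}\label{prop:glue}
Let $\omega_0,\omega_1$ be the forms of two Weinstein structures on a handlebody $V$, joined by a path $\eta_t$ of non-degenerate forms. There is a Weinstein domain $(W,\omega)$ and an isotopy of embeddings $e_t:V\to\Int W$ such that:
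\begin{itemize}
\item[1.] $W\setminus e_t(\Int V)$ is a collar of $\dd W$;
\item[2.] $e_0^*\omega=\omega_0$ and $e_1^*\omega=\omega_1$;
\item[3.] the paths $e_t^*\omega$ and $\eta_t$ are homotopic with fixed endpoints.
\end{itemize}
\end{prop}

\begin{proof}
It suffices to find embeddings into a completion $\widehat W$ which are homotopy equivalences and satisfy 2 and 3. We can then pass to a large sublevel set, and 1 follows from the $h$--cobordism theorem.

We may change either structure by a Weinstein homotopy $\omega^u$, provided that we concatenate $\eta$ with the corresponding path of forms. Indeed, there is an isotopy $h_u:V\to\widehat V$, starting at the inclusion, with $h_u^*\omega^u=\omega^0$ \cite[Proposition 11.8]{CE}. The family $h_u^*\omega^v$, for $u\leq v$, shows that the path $h_u^*\omega^1$ is homotopic to $\omega^{1-u}$. As $H^1(V)=0$, a symplectic embedding of $V$ in $\widehat W$ extends to $\widehat V$, so it can be composed with $h_u$.

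By (W1) and the uniqueness of collars, we may thus assume that one subdomain $F\subset V$, the complement of a collar, is a flexible sublevel set for both structures. Apply (W2) to $\eta_t|_F$. By Gray stability, the resulting homotopy extends to a Weinstein homotopy of the first structure on $V$, after inserting a long enough piece of the symplectization of $\dd F$. We may therefore assume that the two structures coincide on $F$, and that the loop $\eta_t|_F$ is contractible.

We now have two smoothly trivial Weinstein cobordisms $C_0,C_1$ with negative end $\dd F$. Their attaching loci are finite unions of isotropic submanifolds, of dimension at most $n-1$. Since $\dim\dd F=2n-1$, a small contact isotopy makes them disjoint. Attach the handles of both cobordisms to $F$, and call the result $W$. This is the stacking construction of \cite[Theorem 1.1]{Laz2}. Either set of handles can be attached first. Hence there are symplectic embeddings $e_i:(V,\omega_i)\to\widehat W$ which restrict to the inclusion on $F$. They are homotopy equivalences, since $W\simeq V\cup_FV$.

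Let $r_u:V\to V$ be an isotopy of embeddings from the identity to a map with image in $F$, fixed on a smaller copy $F'$ of $F$. Since $e_0r_1=e_1r_1$, the paths $e_0r_u$ and $e_1r_{1-u}$ combine to an isotopy $e_t$. The path $e_t^*\omega$ is constant on $F'$, so it is homotopic to $\eta_t$ there. Since $F'\subset V$ is a homotopy equivalence, 3 follows.
\end{proof}

\subsection{Moving the support into a disc}

\begin{prop}\label{prop:local}
Let $W$ be a handlebody with a symplectic form $\omega$. Given finitely many elements of $\Symp(W,\dd;\omega)$ which are formally trivial along $K$, there is a smoothly embedded disc $D^{2n}\subset\Int W$ such that each of them is isotopic in $\Symp(W,\dd;\omega)$ to an element of $\Symp(D^{2n},\dd;\omega)$.
\end{prop}

The idea is to place $K$ inside an open symplectic hypersurface. In particular the discs $K_j$ will not be Lagrangian. The core of the proof is a relative one-parameter case of Gromov's $h$--principle for isosymplectic embeddings of open manifolds; see \cite[3.4.2]{Gromov} and \cite[Theorem 3.1]{EOY}. Following the method of \cite[Section 12.1]{EM}, we deduce that case from two more basic theorems of Gromov. In both, $K$ is a compact submanifold of positive codimension in a manifold $N$, and may have boundary.
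\begin{itemize}
\item[(H1)] \emph{Directed embeddings} \cite[Sections 4.4--4.6]{EM}. Let $j:N\to W$ be an embedding of positive codimension. Let $F_u:TN\to TW$ be a homotopy of injective bundle maps covering $j$, from $dj$ to a map with symplectic image. Then, near $K$, there is a $C^0$--small isotopy from $j$ to an embedding $j'$ with symplectic image. Moreover, $dj'$ is homotopic to $F_1$ through injective bundle maps with symplectic image.
\item[(H2)] \emph{Symplectic forms} \cite[Sections 7.2 and 10.2]{EM}. For germs near $K$, the map $\alpha\mapsto d\alpha$ is a weak homotopy equivalence from the $1$--forms with non-degenerate differential to the non-degenerate $2$--forms.
\end{itemize}
Both statements hold for compact families. They also hold relative to a closed subset of the product of $K$ with the parameter space, if the problem is already solved near that subset.

\begin{proof}[Proof of Proposition \ref{prop:local}]
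Write a tubular neighbourhood of $K$ as $K\times\R^n$, and put $N=K\times\R^{n-2}$. Then $N$ has codimension two in $W$, and $K$ has codimension $n-2\geq1$ in $N$.

\emph{Step 1: we may assume that $N$ is symplectic near $K$.}
Choose paths $\chi_t$ as in Definition \ref{def:formal} for all the given maps, constant near $t=0,1$. Let $U$ be a collar of $\dd W$ on which all the $\chi_t$ are the identity. Let $U'$ be a neighbourhood of $K$ on which all the $\chi_0$ are the identity. Remove a thinner collar from $W$ to obtain a handlebody $W^-$ with cocores $K^-$.

Since $K^-$ is a union of discs, the tangent planes of $N$ along $K^-$ can be rotated to symplectic planes. Apply (H1) near $\dd K^-$, and extend the isotopy to an ambient one with compact support in $U\cap U'\cap\Int W$. Then apply (H1) near the new $K^-$, relative to its boundary. Extend this isotopy to an ambient one supported in $U'$ and in the interior of the new $W^-$.

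Throughout, $\dd W^-$ stays in $U$ and $K^-$ stays in $U'$. Conditions (a) and (b) therefore persist. We rename the final $W^-$, $K^-$ and $N\cap W^-$ as $W$, $K$ and $N$, and put $\sigma=\omega|_N$.

Now fix one of the given maps $\chi$. We freely shrink $N$ to a neighbourhood $K\times D^{n-2}$ of $K$. All deformations below are fixed near
\[
Z=(\dd K\times[0,1])\cup(K\times\{0,1\})\subset N\times[0,1],
\]
and are taken so $C^0$--small that the moving points stay in $\Int W$.

\emph{Step 2: a path of symplectic hypersurfaces.}
By (b), near $K$ there is a homotopy $\omega_{t,u}$ of non-degenerate forms on $TW$, from $\chi_t^*\omega$ to $\omega$, which is fixed near $Z$. Lift it to bundle automorphisms $B_{t,u}$ with $B_{t,u}^*\chi_t^*\omega=\omega_{t,u}$, equal to the identity for $u=0$ and near $Z$. Apply (H1) to the embeddings $\chi_t|_N$ and the bundle maps $F_{t,u}=d\chi_t\circ B_{t,u}|_{TN}$.

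We obtain embeddings $j_t:N\to W$, from the inclusion to $\chi|_N$, such that $\sigma_t=j_t^*\omega$ is symplectic. Since $F_{t,1}^*\omega=\sigma$, the loop $\sigma_t$ is contractible among non-degenerate forms, relative to a neighbourhood of $Z$.

As $H^2(K,\dd K;\R)=0$, we can write $\sigma_t=\sigma+d\beta_t$ with $\beta_t=0$ near $Z$. The form $\sigma$ is exact. So (H2) provides $1$--forms $\beta_{t,u}$, vanishing near $Z$, with
\[
\beta_{t,0}=\beta_t,\qquad\beta_{t,1}=0,\qquad\sigma+d\beta_{t,u}\ \text{symplectic}.
\]

\emph{Step 3: making the induced form constant.}
Choose coordinates $x_i$ on each component of $N$, and subdivide the $u$--interval finely. The increment of $\beta_{t,u}$ over a subinterval is a sum of $C^1$--small terms $a_t\,dx_i$, with $a_t=0$ near $Z$. If these terms are added one at a time, all the intermediate forms are symplectic. It thus suffices to modify a path of embeddings $j_t$ with symplectic image so as to add one term $da_t\wedge dx_i$ to $j_t^*\omega$.

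Choose functions $b_t$ which equal $x_i$ near the support of $a_t$ and vanish near $Z$. The symplectic normal bundle of the family $j_t$ is trivial, since the components of $N\times[0,1]$ are contractible. So $j_t$ extends to a family of symplectic tubular neighbourhoods $J_t$, modelled on
\[
\big(N\times D^2(\epsilon),\ j_t^*\omega+dp\wedge dq\big).
\]
Let $D^2(L)$ contain all the values of $(a_t,b_t)$. There is an area-preserving immersion $\pi:D^2(L)\to D^2(\epsilon)$ with $\pi(0)=0$: stretch the large disc into a thin strip, wrap the strip around a small annulus, and translate. The maps
\[
x\longmapsto J_t\big(x,\pi(a_t(x),b_t(x))\big)
\]
are embeddings, because they are graphs over $N$. They agree with $j_t$ near $Z$, and they pull $\omega$ back to $j_t^*\omega+da_t\wedge db_t$, as required.

After finitely many such modifications, $j_t^*\omega=\sigma$ for all $t$.

\emph{Step 4: the ambient isotopy.}
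Fix a symplectic tubular neighbourhood $J$ of $N$. We extend $j_t$ to symplectic tubular neighbourhoods $J_t$ with $J_t=J$ near $\dd K$, $J_0=J$ and $J_1=\chi J$. These conditions prescribe a symplectic framing of the normal bundle over each sphere $\dd(K_j\times[0,1])$. The framing extends because $\pi_n(U(1))=0$, and the relative symplectic neighbourhood theorem then gives $J_t$.

The forms $J_t^*\omega$ are independent of $t$, so $\dd_tJ_t$ is a symplectic vector field on the image of $J_t$. Each component of this image is contractible, and each $\dd K_j$ is connected. Hence the vector field has a Hamiltonian which vanishes near $\dd K$. Cutting it off outside a neighbourhood of $j_t(K)$ gives a Hamiltonian isotopy $\psi_t$, compactly supported in $\Int W$, with $\psi_1=\chi$ near $K$.

Thus $\psi_1^{-1}\chi$ has compact support in $\Int W\setminus K\cong\R^{2n}$. The finitely many supports obtained in this way lie in the interior of one disc.
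\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We glue the two Weinstein structures of Proposition \ref{prop:pair}, so that both monodromies preserve a single symplectic form. Their quotient is formally trivial along the cocores, and Proposition \ref{prop:local} moves it into a disc.

\subsection{Realising one class}

\begin{prop}\label{prop:one}
For every $f\in\Diff(D^{2n},\dd)$ there is a Weinstein handlebody $(W_f,\omega)$, with trivial symplectic tangent bundle, and a map $\chi_f\in\Symp(W_f,\dd;\omega)$ which is formally trivial along $K$ and isotopic to $f$ in $\Diff(W_f,\dd)$.
\end{prop}

\begin{proof}
Take $(V,\omega_i,\phi_i)$ from Proposition \ref{prop:pair}, and a path $g_t$ from $\phi_0f$ to $\phi_1$. Since $f$ is the identity near $K$, Lemma \ref{lem:path} applies and gives a path $\eta_t$. Let $W_f$ and $e_t$ be given by Proposition \ref{prop:glue} for this path. The symplectic tangent bundle of $W_f$ is trivial by Lemma \ref{lem:exist}.

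Identify $V$ with $e_0(V)$, and extend the cocores across the collar. Choose $\Psi_t\in\Diff(W_f,\dd)$ with $\Psi_0=\id$ and $\Psi_t|_V=e_t$. Set
\[
\chi_t=\phi_0^{-1}\,\Psi_t\,g_t\,\Psi_t^{-1}.
\]
Then $\chi_0=f$. Both $\phi_0$ and $\Psi_1\phi_1\Psi_1^{-1}$ preserve $\omega$, so $\chi_f=\chi_1$ is a symplectomorphism.

It remains to check (b). For $u\in[0,1]$, consider the pair of forms
\[
\Psi_{ut}^*\chi_t^*\omega,\qquad\Psi_{ut}^*\omega
\]
over $K\times[0,1]$. They agree for $t=0$, for $t=1$, and near $\dd K$. Their difference classes are therefore independent of $u$. For $u=0$ these are the classes in (b). For $u=1$ the pair is $(g_t^*\Psi_t^*\omega,\Psi_t^*\omega)$. These two forms agree outside $V$, and on $V$ the path $\Psi_t^*\omega=e_t^*\omega$ is homotopic to $\eta_t$ with fixed endpoints. The classes thus vanish by the choice of $\eta_t$.
\end{proof}

\subsection{Realising all classes}
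We use the following results of Kreck \cite{Kreck}; see also \cite{GRW}.
\begin{itemize}
\item[(K1)] For a disc in $W_g$, the map $\pi_0\Diff(D^{2n},\dd)\to\pi_0\Diff(W_g,\dd)$ is injective.
\item[(K2)] The subgroup of $\pi_0\Diff(W_g,\dd)$ acting trivially on $H_n(W_g)$ is an extension of an abelian group by this copy of $\Theta_{2n+1}$. In particular it is metabelian.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $\Theta_{2n+1}$ is finite \cite{KM}. Choose a representative $f$ of each element. Let $W^0$ be the Weinstein boundary connected sum of the domains $W_f$ and the $A_3$ Milnor fibre of dimension $2n$. It is a handlebody with trivial symplectic tangent bundle.

We first enlarge $W^0$. The manifold $W^0\times[0,1]$ is a boundary connected sum of $D^{n+1}$--bundles over $S^n$. These bundles are stably trivial, hence trivial. The double of $W^0$ is therefore $\#_g(S^n\times S^n)$ for some $g$. So $W=W_g$ is obtained from $W^0$ by attaching $n$--handles along parallel copies of the spheres $\dd K_j$.

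As $W$ is parallelizable and homotopy equivalent to $W^0\vee\bigvee S^n$, a symplectic framing of $W^0$ extends to a framing of $W$. By Eliashberg's existence theorem \cite[Theorem 13.1]{CE}, the Weinstein structure then extends to $W$, with trivial symplectic tangent bundle. The new cocores are disjoint from $W^0$, so each $\chi_f$ is formally trivial along all the cocores of $W$.

Next we find further formally trivial maps. The Dehn twists of the $A_3$ summand give a homomorphism from the braid group $B_4$ to $\pi_0\Symp(W,\dd;\omega)$. In terms of the standard generators, let
\[
G=\big\langle(\sigma_1\sigma_2)^6,\ (\sigma_2\sigma_3)^6\big\rangle\subset B_4.
\]
These two braids are squares of twists in two curves with intersection number two, so $G$ is free of rank two \cite[Theorem 3.14]{FM}.

Khovanov and Seidel \cite{KS} identify the ranks of the Floer groups of matching spheres with geometric intersection numbers of arcs, and every non-central braid changes one of these ranks. The Floer groups are the same in $W$ as in the Liouville subdomain $A_3$ \cite[Lemma 7.5]{Seidel}. Since $G$ has trivial centre, it injects into $\pi_0\Symp(W,\dd;\omega)$. The maps $\chi_f$ are supported away from $A_3$, so the same ranks show that $\chi_f\kappa$ has infinite order for every $\kappa\in G\setminus\{1\}$.

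The braid $\sigma_i\sigma_{i+1}$ acts with order dividing six on the non-degenerate sublattice spanned by its two vanishing cycles, and trivially on the orthogonal complement. Thus $G$ acts trivially on $H_n(W)$. By (K2), the second derived subgroup $G''$ consists of smoothly trivial maps.

Suppose symplectomorphisms $\kappa,\kappa'$ are joined to the identity by smooth paths $\kappa_t,\kappa_t'$, whose difference classes along $K$ are $o$ and $o'$. The path $\kappa_t$ followed by $\kappa\kappa'_t$ has class $o+o'$, and the path $\kappa^{-1}\kappa_{1-t}$ has class $-o$. Hence every element of $G'''$ is formally trivial along $K$. Choose $\kappa_1,\kappa_2\in G'''$ generating a free group of rank two.

Apply Proposition \ref{prop:local} to $\kappa_1$, $\kappa_2$ and all the $\chi_f$. We obtain a disc $D^{2n}\subset\Int W$, and elements $\bar\kappa_1,\bar\kappa_2,\bar\chi_f$ of $\Symp(D^{2n},\dd;\omega)$ which are symplectically isotopic to them in $W$. Any two oriented discs in $W$ are ambient isotopic. So (K1) shows that $\bar\chi_f$ represents $[f]$ in $\pi_0\Diff(D^{2n},\dd)$, and \eqref{eqn:comparison} is surjective.

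Again by (K1), the classes $\bar\kappa_1,\bar\kappa_2$ lie in the kernel. They generate a free group of rank two because their images in $W$ do. Similarly, $\bar\chi_f\bar\kappa_1$ is a preimage of $[f]$ of infinite order. Finally, (S1) replaces $W$ by a Stein domain.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

\subsection{Comparison with overtwisted symplectizations}\label{ssec:ot}
It is shown in \cite[Section 5.1]{CKS} that the symplectization of an overtwisted $\R^{2n-1}$ contains a closed exact Lagrangian which is Hamiltonian displaceable. Take a disc containing this Lagrangian and the support of a displacing isotopy. Such a disc has no symplectic embedding in a Liouville domain of the same dimension. Indeed, the Lagrangian would remain exact, the disc being simply connected, and its Floer cohomology would prevent displacement. So these discs do not embed in the disc of Theorem \ref{thm:main}.

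\subsection{Other ambient manifolds}
We use the following embedding theorem of Eliashberg and Murphy \cite{EMcaps}. Let $(F,\omega_F)$ be a flexible Weinstein domain of dimension at least six, and let $(X,\omega)$ be a symplectic manifold of the same dimension. In dimension six, assume that $X$ has infinite Gromov width. Let $i:F\to X$ be an embedding such that $i^*\omega$ is exact and homotopic to $\omega_F$ through non-degenerate forms. Then $i$ is isotopic to a symplectic embedding of $(F,\epsilon\omega_F)$, for some $\epsilon>0$.

\begin{proof}[Proof of Theorem \ref{thm:second}]
Part 1 follows from (S2).

For Part 2, let $F$ be the manifold $W$ with a flexible Weinstein structure in the formal class of $\omega$. Put $X=\widehat W\setminus D^{2n}$. It contains the positive end of $\widehat W$, so it has infinite Gromov width. The inclusion of $F$ in $\widehat W$ is smoothly isotopic to an embedding in $X$. After rescaling $F$, it is therefore isotopic to a symplectic embedding in $X$.

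Since $H^1(F)=0$, we can change the Liouville form of $\widehat W$ by the differential of a compactly supported function so that it extends the Liouville form of $F$. The complement of $\Int F$ in a large sublevel set is then a Liouville cobordism containing $D^{2n}$. It is diffeomorphic to $S^{2n-1}\times[0,1]$ by the $h$--cobordism theorem. Its concave end is filled by $F$, and so is Stein fillable.

For Part 3, the product $W\times D^2(R)$ lies in a subcritical Weinstein domain $F'\subset\widehat W\times\C$. This domain has trivial symplectic tangent bundle and an $n$--dimensional spine. By the Smale--Hirsch theorem, a symplectic framing of $F'$ is homotopic to the differential of an immersion in $\R^{2n+2}$. By general position, the immersion can be made an embedding near the spine. Shrinking $F'$ towards the spine gives an embedding to which the Eliashberg--Murphy theorem applies. A dilation of $\R^{2n+2}$ removes the factor $\epsilon$.
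\end{proof}

\subsection{Convex discs}
Theorem \ref{thm:second} shows where the construction stops. The cobordism in Part 2 would close up to a Liouville structure on the disc if its concave end were exactly filled by a disc, but the filling we have is $W_g$. Part 3 gives no compactly supported symplectomorphism of standard Euclidean space, because $\bar\chi_f\times\id$ is not the identity near $D^{2n}\times\dd D^2(R)$. We do not know whether \eqref{eqn:comparison} is surjective, for every $n\geq3$, for some Weinstein structure on $D^{2n}$.

\end{document}
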